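# The cocenter of a cyclotomic KLR algebra, by reduction to rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Shi proved that, over any field and in any symmetrizable type, the cocenter and the center of the cyclotomic KLR algebra $R^\Lambda_\alpha$ lie in even degrees between $0$ and $d_{\Lambda,\alpha}$. We give a short proof, which for the cocenter works directly from the defining relations. It rests on a reduction theorem: any homogeneous spanning sets for the cocenters of the cyclotomic nilHecke algebras, placed side by side, span the cocenter of $R^\Lambda_\alpha$. We also recover Hu and Shi's explicit spanning sets and their basis in degree zero.

## 1. Introduction

### 1.1. Setting

Let $K$ be a field and $(a_{ij})_{i,j\in I}$ a symmetrizable Cartan matrix, with invariant form normalized so that $(\alpha_i,\alpha_i)\in2\mathbb Z_{>0}$. Let $\Lambda$ be a dominant integral weight. Fix polynomials $Q_{ij}(u,v)=Q_{ji}(v,u)$ with $Q_{ii}=0$. For $i\ne j$ we make the usual assumptions:

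- $Q_{ij}$ is homogeneous of degree $-2(\alpha_i,\alpha_j)$, where $\deg u=(\alpha_i,\alpha_i)$ and $\deg v=(\alpha_j,\alpha_j)$;
- its leading term in $u$ is a unit of $K$ times $u^{-a_{ij}}$.

Let $\alpha$ be a sum of $n$ simple roots and $I^\alpha$ the set of words of weight $\alpha$. The cyclotomic KLR algebra $R_\alpha=R^\Lambda_\alpha$ is generated by orthogonal idempotents $e(\nu)$, $\nu\in I^\alpha$, with sum $1$, and by $x_1,\dots,x_n,\tau_1,\dots,\tau_{n-1}$. The $x_k$ commute with each other and with the $e(\nu)$. We have $\tau_ke(\nu)=e(s_k\nu)\tau_k$, and $\tau_k\tau_l=\tau_l\tau_k$ for $|k-l|>1$. The remaining relations, with $f\in K[x_1,\dots,x_n]$, are

$$(\tau_kf-(s_kf)\tau_k)\,e(\nu)=\delta_{\nu_k,\nu_{k+1}}\frac{f-s_kf}{x_{k+1}-x_k}\,e(\nu),\tag{1}$$

$$\tau_k^2\,e(\nu)=Q_{\nu_k\nu_{k+1}}(x_k,x_{k+1})\,e(\nu),\tag{2}$$

$$(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)\,e(\nu)=\delta_{\nu_k,\nu_{k+2}}\frac{Q_{\nu_k\nu_{k+1}}(x_{k+2},x_{k+1})-Q_{\nu_k\nu_{k+1}}(x_k,x_{k+1})}{x_{k+2}-x_k}\,e(\nu),\tag{3}$$

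$$x_1^{\langle\alpha_{\nu_1}^\vee,\Lambda\rangle}e(\nu)=0.\tag{4}$$

The grading is given by $\deg x_ke(\nu)=(\alpha_{\nu_k},\alpha_{\nu_k})$ and $\deg\tau_ke(\nu)=-(\alpha_{\nu_k},\alpha_{\nu_{k+1}})$. For any choice of reduced expressions, the elements $\tau_wx^ae(\nu)$ span $R_\alpha$. This is the elementary straightening half of the basis theorem [KL, R]. Put
$$\operatorname{Tr}A=A/[A,A],\qquad d_{\Lambda,\alpha}=2(\Lambda,\alpha)-(\alpha,\alpha).$$

Let $H_b$ be the nilHecke algebra, that is, the algebra above on $b$ strands of one color, without relation (4). We grade it by $\deg x_k=1$ and $\deg\tau_k=-1$. Let $\omega_b=\tau_{w_0}$, where $w_0\in\mathfrak S_b$ is the longest element. We write $\otimes$ for placing elements side by side.

Every word factors uniquely into *runs*, $\nu=i_1^{b_1}\cdots i_m^{b_m}$, with $b_t\geq1$ and $i_t\ne i_{t+1}$. Set
$$\beta_t=b_1\alpha_{i_1}+\dots+b_t\alpha_{i_t},\qquad \ell_t=\max\bigl(0,\langle\alpha_{i_t}^\vee,\Lambda-\beta_{t-1}\rangle\bigr).$$
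Following [HS1], call $\nu$ *piecewise dominant* if $\ell_t\ge b_t$ for all $t$. For $h_t\in H_{b_t}$, let $(h_1\otimes\dots\otimes h_m)_\nu\in e(\nu)R_\alpha e(\nu)$ be the element with $h_t$ on the $t$-th run.

### 1.2. The theorems of Hu and Shi

Theorems A, B and C are Theorems 1.1, 1.2 and 1.3 of [HS2].

**Theorem A.** *If $\operatorname{Tr}(R_\alpha)_d\ne0$ or $Z(R_\alpha)_d\neq0$, then $d$ is even and $0\le d\le d_{\Lambda,\alpha}$.*

Let $e_b=\omega_bx_2x_3^2\cdots x_b^{b-1}\in H_b$ be the divided power idempotent. For $\ell\ge b$ put
$$z_{b,\ell}=x_1^{\ell-1}x_2^{\ell-3}\cdots x_r^{\ell-2r+1}\otimes e_{b-r}\in H_b,\qquad r=\min(b,\ell-b),$$
omitting empty factors. Let $M_{b,\ell}\subset H_b$ be the set of elements
$$e_{k_1}x_{k_1}^{l_1}\otimes\dots\otimes e_{k_s}x_{k_s}^{l_s},\qquad k_j\geq 1,\quad k_1+\dots+k_s=b,\quad 0\le l_j<\ell.$$

**Theorem B.** *As $\nu$ ranges over the piecewise dominant words in $I^\alpha$:*

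1. *the elements $Z^\Lambda(\nu)=(z_{b_1,\ell_1}\otimes\dots\otimes z_{b_m,\ell_m})_\nu$ span $\operatorname{Tr}(R_\alpha)_{d_{\Lambda,\alpha}}$;*
2. *the idempotents $e(\nu)^{(-)}=(e_{b_1}\otimes\dots\otimes e_{b_m})_\nu$ span $\operatorname{Tr}(R_\alpha)_0$;*
3. *the elements $(h_1\otimes\dots\otimes h_m)_\nu$ with $h_t\in M_{b_t,\ell_t}$ span $\operatorname{Tr}(R_\alpha)$.*

**Theorem C.** *Let $f_1,\dots,f_N$ be primitive idempotents such that the $R_\alpha f_j$ represent the isomorphism classes of indecomposable projective modules. Their classes form a basis of $\operatorname{Tr}(R_\alpha)_0$. Its dimension is $\dim V(\Lambda)_{\Lambda-\alpha}$, where $V(\Lambda)$ is the integrable highest weight module.*

### 1.3. Previous proofs

Shan, Varagnolo and Vasserot [SVV, Theorem 3.31] proved the degree bounds in characteristic zero, using loop operators on the cocenter. For suitable $Q_{ij}$ they also computed the dimension in degree zero. Hu and Shi [HS1] proved the lower bound over any field, and the upper bound and spanning statements in characteristic zero.

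To my knowledge, the only proof in full generality is that of [HS2]. It has three stages:

1. Kang and Kashiwara's categorified $\mathfrak{sl}_2$ relations [KK, Theorem 5.2] give a spanning set of products of dotted cycles [HS1, Theorem 3.7].
2. Several pages of commutator calculations rewrite dotted cycles in terms of divided powers [HS2, §3].
3. The degree analysis of [HS1, §4] is repeated with these formulas.

More recently, Hu, Mathas, Shi and Webster [HMSW] identified the Jucys–Murphy subalgebra of the center with the cohomology of a quiver variety, in symmetric type and over any field. They show that it is the whole center in affine type $A$, under a condition on the characteristic. These results do not cover arbitrary type.

### 1.4. What is new

For $b\ge1$ and $\ell\ge0$, let
$$C_{b,\ell}=H_b\big/\bigl([H_b,H_b]+x_1^\ell H_b\bigr).$$
This is the cocenter of the cyclotomic nilHecke algebra.

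**Reduction Theorem.** *For each pair $(b,\ell)$, choose any set $S_{b,\ell}\subset H_b$ of homogeneous elements spanning $C_{b,\ell}$. Then $\operatorname{Tr}(R_\alpha)$ is spanned by the elements*
$$(h_1\otimes\dots\otimes h_m)_\nu,\qquad\nu\in I^\alpha,\quad h_t\in S_{b_t,\ell_t}.\tag{5}$$

This theorem and the resulting proofs are the contribution of this paper. We treat a whole run at once, modulo words with a longer final run. Dotted cycles then never appear, and none of the three stages above is needed. Theorem A follows by adding degrees.

Sections 2 and 3 contain the entire proof of Theorem A. For the cocenter they apply verbatim over any commutative ring. Sections 4 and 5 deduce Theorems B and C. No result of [HS1] or [HS2] is used. Apart from straightening and textbook facts, we cite two results, both also used in [HS2]:

- **(F1)** $R_\alpha$ has a homogeneous symmetrizing form of degree $-d_{\Lambda,\alpha}$ [SVV, Proposition 3.10]. We use this only to pass from the cocenter to the center.
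- **(F2)** Over any field, $R_\alpha$ is finite-dimensional and has exactly $\dim V(\Lambda)_{\Lambda-\alpha}$ simple modules up to isomorphism ([KK, §§4, 6], with [GG] to forget the grading). We use this only in Theorem C.

Descending induction on the length of a final $i$-string is a classical device, going back to Lusztig [L] and used for simple KLR modules in [KL]. Its geometric form, with Grassmann bundles, proves cyclicity theorems for quiver varieties in [N, Proposition 12.3.2] and [HMSW, §2]. Section 3 is an analogue for the cocenter. Lemma 1 is a form of the standard description of $\operatorname{Tr}H_b$ (compare [KL, BHLZ]). Lemma 2 is a weak consequence of [KK, Theorem 5.2]. We prove it directly, using the series familiar as the generating function of bubbles.

## 2. Two lemmas

**Lemma 1.** *The classes of $x^a\omega_b$, $a\in\mathbb Z_{\ge0}^b$, span $\operatorname{Tr}H_b$. They are alternating in $a$: they change sign when two exponents are exchanged, and vanish when two are equal. Consequently $x^a\omega_b$ vanishes in $C_{b,\ell}$ unless the $a_j$ are distinct and less than $\ell$, and $C_{b,\ell}$ is spanned by*
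$$B_{b,\ell}=\{x^a\omega_b:0\le a_1<\dots<a_b<\ell\}.$$

*Proof.* Write $P=K[x_1,\dots,x_b]$ and $\omega=\omega_b$. Since $\tau_k\omega=\omega\tau_k=0$, the span $P\omega P$ is an ideal.

This ideal contains $1$. Indeed, for $b\geq2$ put $\pi_k=\omega_{b-1}\tau_{b-1}\cdots\tau_k$, so that $\pi_1=\omega$ and $\pi_b=\omega_{b-1}$. Moving $x_b$ to the right by (1), and using $\omega_{b-1}\tau_j=0$ for $j\le b-2$, gives
$$x_b\pi_k-\pi_kx_k=\pi_{k+1}\qquad(1\le k<b).$$
So $\omega_{b-1}\in P\omega P$, and by induction $1=\omega_1\in P\omega P$. Since $f\omega g\equiv gf\omega$ modulo commutators, $P\omega$ spans $\operatorname{Tr}H_b$.

By (1), $\omega=\tau_kx_{k+1}\omega$. If $s_kf=f$, then $f$ commutes with $\tau_k$, so
$$f\omega=\tau_kfx_{k+1}\omega\equiv fx_{k+1}\omega\tau_k=0.$$
Apply this to $f=x^a+s_kx^a$, and to $f=x^a$ when $a_k=a_{k+1}$. This proves alternation. Finally, an exponent that is at least $\ell$ can be moved to the first position, where it gives an element of $x_1^\ell H_b$. ∎

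Fix $i\in I$. Let $\varepsilon_b\in R_\alpha$ be the sum of the $e(\nu)$ with $\nu$ ending in $i^b$, and put $J_b=R_\alpha\varepsilon_bR_\alpha$. If $\alpha=\beta+b\alpha_i$, placing $h\in H_b$ on $b$ strands of color $i$ to the right of $y\in R_\beta$ defines an algebra homomorphism $R_\beta\otimes H_b\to\varepsilon_bR_\alpha\varepsilon_b$. We denote images under it by the same symbols.

**Lemma 2.** *Let $\alpha=\beta+b\alpha_i$ with $b\geq1$, and let $\ell=\max(0,\langle\alpha_i^\vee,\Lambda-\beta\rangle)$. Then*
$$1\otimes x_1^\ell\ \in\ \sum_{0\le k<\ell}R_\beta\otimes x_1^k+J_{b+1}.$$

*Proof.* It suffices to treat $b=1$ and then add $b-1$ strands of color $i$. We move relation (4) to the right one strand at a time, keeping track of its leading term.

Let $\nu\in I^\beta$ have length $c$. Write $A_\nu=e(\nu)R_\beta e(\nu)$, $X=x_{c+1}$ and $\lambda=\langle\alpha_i^\vee,\Lambda-\beta\rangle$. Elements of $R_\beta$ are placed on the first $c$ strands. Call $\chi\in A_\nu((u^{-1}))$ a *symbol* of $a\in A_{\nu i}$ if one can write
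$$a=p(X)+\sum_sy_s\tau_cz_s,\qquad\chi=p(u)+\sum_sy_s(u-x_c)^{-1}z_s.\tag{6}$$
Here $p\in A_\nu[u]$, $y_s\in e(\nu)R_\beta e(\mu_s)$ and $z_s\in e(\mu_s)R_\beta e(\nu)$, where each word $\mu_s$ ends in $i$. Symbols need not be unique. They can be added, and multiplied on the left by elements of $A_\nu$.

**Claim.** *The element $a=0$ has a symbol $\chi=\kappa u^\lambda e(\nu)+(\text{lower powers of }u)$ with $\kappa\in K^\times$.*

The claim implies the lemma, as follows. The second sum in (6) contains only negative powers of $u$. If $\lambda\ge0$, then $p$ therefore has leading term $\kappa u^\lambda e(\nu)$, and $p(X)=-\sum y_s\tau_cz_s\in J_2$. If $\lambda<0$, the coefficient of $u^\lambda$ gives $\kappa e(\nu)=\sum y_sx_c^{-\lambda-1}z_s$, so $e(\nu i)\in J_2$. In either case, sum over $\nu$.

For the empty word the claim is (4). Suppose it holds for $\nu$, with data (6). We prove it for $\nu j$. Add a strand of color $j$ to the relation $a=0$ and multiply on both sides by $\tau_{c+1}$:
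$$\tau_{c+1}p(X)\tau_{c+1}+\sum_sy_s\,\tau_{c+1}\tau_c\tau_{c+1}\,z_s=0\quad\text{in }A_{\nu ji}.\tag{7}$$
Put $Y=x_{c+2}$, $r=(u-X)^{-1}$ and $r_0=(u-x_c)^{-1}$. By definition, the element $T=\sum(y_s\tau_c)\tau_{c+1}(\tau_cz_s)$ has symbol $\sum y_s\tau_cr\tau_cz_s$.

*Case $j\ne i$.* Put $q(u)=Q_{ij}(u,X)$. By (1)–(3), the left side of (7) is $\tilde p(Y)+T$, where
$$\tilde p(u)=q(u)p(u)+\sum_sy_s\frac{q(u)-q(x_c)}{u-x_c}z_s.$$
On $e(\mu_sj)$ we have $\tau_cr\tau_c=q(x_c)r_0$. So $0$ has the symbol
$$\tilde p(u)+\sum_sy_s\,q(x_c)r_0\,z_s=q(u)\chi.$$

*Case $j=i$.* By (1)–(3), the left side of (7) is
$$\frac{p(X)-p(Y)}{Y-X}\,\tau_{c+1}+T.$$
The element $Y^k\tau_{c+1}=\tau_{c+1}X^k+\frac{Y^k-X^k}{Y-X}$ has symbol $rX^k+(u^k-X^k)r=u^kr$. Hence the first summand has symbol $(p(X)-p(u))r^2$. On $e(\mu_si)$, relation (1) gives $\tau_cr=r_0\tau_c+r_0r$, and therefore
$$\tau_cr\tau_c=rr_0\tau_c=r(\tau_c-r_0)r.$$
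Since $r$ commutes with $R_\beta$, we conclude that $0$ has the symbol
$$r\Bigl(p(X)-p(u)+\sum_sy_s(\tau_c-r_0)z_s\Bigr)r=r(a-\chi)r=-r^2\chi.$$

In both cases the leading term is multiplied by a unit times $u^{-a_{ij}}$, as the claim requires. ∎

## 3. The Reduction Theorem and Theorem A

*Proof of the Reduction Theorem.* We use induction on the height $n$ of $\alpha$, the case $n=0$ being trivial. Write $R=R_\alpha$, and let $U\subseteq R$ be spanned by $[R,R]$ and the elements (5). Every word ends in some letter, so it suffices to fix $i$ and prove $J_b\subseteq U$ for all $b\ge1$.

We do this by descending induction on $b$. We have $J_b=0$ unless $\beta=\alpha-b\alpha_i$ is a nonnegative combination of simple roots. Assume that it is, and that $J_{b+1}\subseteq U$. Put $c=n-b$, and let $\ell$ be as in Lemma 2.

**Step 1: $J_b\subseteq R_\beta\otimes H_b+U$.** Since $y\varepsilon_bz\equiv\varepsilon_bzy\varepsilon_b$ modulo commutators, we need only consider $\varepsilon_bR\varepsilon_b$. By straightening,
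$$\varepsilon_bR\varepsilon_b=\sum_\sigma\varepsilon_b\tau_\sigma\varepsilon_b\cdot(R_\beta\otimes H_b),$$
where $\sigma$ runs over the minimal length representatives of $\mathfrak S_n/(\mathfrak S_c\times\mathfrak S_b)$. If $\sigma\ne1$, then $\sigma(c)>c$, so $\varepsilon_b\tau_\sigma e(\nu)=0$ unless $\nu_c=i$. Thus $\varepsilon_b\tau_\sigma\varepsilon_b=\varepsilon_b\tau_\sigma\varepsilon_{b+1}\in J_{b+1}$.

**Step 2: $R_\beta\otimes h\subseteq U$ for $h\in S_{b,\ell}$.** By induction on $n$, the algebra $R_\beta$ is spanned by commutators and by elements $y$ of the form (5), attached to words $\mu\in I^\beta$. Commutators contribute $[y_1,y_2]\otimes h=[y_1\otimes h,y_2\otimes1]\in U$. If $\mu$ ends in $i$, then $y\otimes h\in J_{b+1}$. Otherwise $y\otimes h$ is itself of the form (5), for the word $\mu i^b$.

**Step 3: $R_\beta\otimes h\subseteq U$ for every homogeneous $h\in H_b$.** Use induction on $\deg h$, which is bounded below. We can write $h$ as a linear combination of elements of $S_{b,\ell}$, commutators, and an element $x_1^\ell h'$ with $h'$ homogeneous of degree $\deg h-\ell$. Step 2 handles the first kind of term, and $y\otimes[h_1,h_2]=[y\otimes h_1,1\otimes h_2]$ handles the second. For the third, Lemma 2 gives
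$$R_\beta\otimes x_1^\ell h'\subseteq\sum_{k<\ell}R_\beta\otimes x_1^kh'+J_{b+1},$$
and each $x_1^kh'$ has smaller degree than $h$.

Steps 1 and 3 give $J_b\subseteq U$. ∎

*Proof of Theorem A.* Take $S_{b,\ell}=B_{b,\ell}$. This set is empty if $\ell<b$, so only piecewise dominant words contribute to (5). For $\ell\geq b$, its elements have degrees
$$0\ \le\ \sum_ja_j-\binom b2\ \le\ b(\ell-b).\tag{8}$$
Placing an element on strands of color $i$ multiplies its degree by the even number $(\alpha_i,\alpha_i)$. So each element (5) has even degree, lying between $0$ and
$$\sum_t(\alpha_{i_t},\alpha_{i_t})\,b_t(\ell_t-b_t)=\sum_t\bigl(d_{\Lambda,\beta_t}-d_{\Lambda,\beta_{t-1}}\bigr)=d_{\Lambda,\alpha}.$$
This proves the statement for the cocenter.

Let $\theta$ be the form in (F1). If $0\ne z\in Z(R_\alpha)_d$, then $y\mapsto\theta(zy)$ is a nonzero functional on $\operatorname{Tr}(R_\alpha)_{d_{\Lambda,\alpha}-d}$. As $d_{\Lambda,\alpha}$ is even, the statement for the center follows. ∎

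## 4. Proof of Theorem B

Each part follows from a different choice of the sets $S_{b,\ell}$. We always take $S_{b,\ell}=\varnothing$ for $\ell<b$, so assume $\ell\geq b$.

The lower bound in (8) is attained only at $a=(0,\dots,b-1)$, and the upper bound only at $a=(\ell-b,\dots,\ell-1)$. Call the corresponding elements of $B_{b,\ell}$ its *bottom* and *top* elements. A product (5) has degree $0$ only if all its factors are bottom elements, and degree $d_{\Lambda,\alpha}$ only if all are top elements.

**Part (2).** The bottom element is congruent to $e_b$ modulo commutators. Replace it by $e_b$ and apply the Reduction Theorem.

**A trace formula.** The algebra $H_b$ acts on $L=K(x_1,\dots,x_b)$, with $\tau_k$ acting by $g\mapsto(g-s_kg)/(x_{k+1}-x_k)$. This action is linear over $L^{\mathfrak S_b}$. Let $\operatorname{tr}$ be the trace over that field.

For a composition $\mathbf k=(k_1,\dots,k_s)$ of $b$, put $\omega_{\mathbf k}=\omega_{k_1}\otimes\dots\otimes\omega_{k_s}$. Let $\Delta_{\mathbf k}$ be the product of the $x_q-x_p$ over pairs $p<q$ in the same block, and let $\Delta=\Delta_{(b)}$. By the usual formula for the longest divided difference, $\omega_{\mathbf k}$ acts by $g\mapsto\sum_{v\in\mathfrak S_{\mathbf k}}v(g/\Delta_{\mathbf k})$. Since $L/L^{\mathfrak S_b}$ is Galois, an operator $g\mapsto\phi\cdot v(g)$ has trace $\sum_ww(\phi)$ if $v=1$, and trace $0$ otherwise. Hence, for a polynomial $f$,
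$$\operatorname{tr}(f\omega_{\mathbf k})=\sum_{w\in\mathfrak S_b}w(f/\Delta_{\mathbf k}).\tag{9}$$
In particular, $\operatorname{tr}$ sends the spanning set $\{x^a\omega_b:a_1<\dots<a_b\}$ of $\operatorname{Tr}H_b$ bijectively to the basis of Schur polynomials. So it identifies $\operatorname{Tr}H_b$ with the space of symmetric polynomials, and (9) gives
$$f\omega_{\mathbf k}\equiv f\,(\Delta/\Delta_{\mathbf k})\,\omega_b\pmod{[H_b,H_b]}.\tag{10}$$

**Part (1).** Let $r=\min(b,\ell-b)$. Then $z_{b,\ell}$ has degree $r(\ell-r)=b(\ell-b)$, and by (10),
$$z_{b,\ell}\equiv\prod_{p\le r}\Bigl(x_p^{\ell-2p+1}\prod_{q>p}(x_q-x_p)\Bigr)\prod_{q>r}x_q^{q-r-1}\;\omega_b.$$
Expand the product. By Lemma 1, a term survives in $C_{b,\ell}$ only if its exponents are distinct and less than $\ell$. For $p=1,\dots,r$ in turn, this forces the choice of $x_q$ from every factor $x_q-x_p$. Indeed, the earlier choices already give $x_p$ the exponent $\ell-p$, and the exponents $\ell-1,\dots,\ell-p+1$ are taken.

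The one remaining term has exponents $\ell-1,\dots,\ell-r$, followed by $r,\dots,b-1$. These form the set $\{\ell-b,\dots,\ell-1\}$. So $z_{b,\ell}$ equals the top element in $C_{b,\ell}$, up to sign. Replace the top element by $z_{b,\ell}$ and apply the Reduction Theorem.

**Part (3).** We must show that $M_{b,\ell}$ spans $C_{b,\ell}$. Let $M_b=\bigcup_{\ell'} M_{b,\ell'}$. By (10) and Lemma 1, an element of $M_b$ with some $l_j\ge\ell$ vanishes in $C_{b,\ell}$. So it suffices to prove, by induction on $b$, that the span $W$ of $\operatorname{tr}(M_b)$ contains every symmetric polynomial.

By induction, $W$ contains $\operatorname{tr}(H_{k_1}\otimes\dots\otimes H_{k_s})$ whenever $s\ge2$. Let $a=(a_1\le\dots\le a_b)$ have stabilizer $\mathfrak S_{\mathbf k}$. By (9),
$$\operatorname{tr}\bigl((e_{k_1}\otimes\dots\otimes e_{k_s})x^a\bigr)=\sum_{w\in\mathfrak S_b/\mathfrak S_{\mathbf k}}w(x^a)=m_a,$$
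the monomial symmetric polynomial. Thus $m_a\in W$ whenever $a$ is not constant, and in each degree $l$ at most one $m_a$ remains. By (9) again, $\operatorname{tr}(e_bx_b^l)$ is the one-row Schur polynomial, which is the sum of all the $m_a$ of degree $l$. This supplies the remaining one. ∎

## 5. Proof of Theorem C

By (F2), $N=\dim V(\Lambda)_{\Lambda-\alpha}$. Every idempotent is a sum of primitive ones. If $R_\alpha f\cong R_\alpha f_j$, then $f=yz$ and $f_j=zy$ for some $y,z$, so $f$ and $f_j$ have the same class. By Theorem B(2), $\operatorname{Tr}(R_\alpha)_0$ is therefore contained in the span of the classes of $f_1,\dots,f_N$.

It remains to show that $\dim\operatorname{Tr}(R_\alpha)_0\ge N$. Neither side changes under field extension, so assume that $K$ is algebraically closed. The characters of the $N$ simple modules are then linearly independent functionals on $\operatorname{Tr}(R_\alpha)$. They vanish on homogeneous elements of nonzero degree, because these are nilpotent. So their restrictions to $\operatorname{Tr}(R_\alpha)_0$ are linearly independent. ∎
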